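\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={16cm,23cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[]{A short proof of the robust\\ Gaussian concentration inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12.3cm}
\small{
\noindent {\bf Abstract.}
We give a short proof of the sharp, dimension free stability estimate of Barchiesi and Julin for the Gaussian concentration inequality. No earlier stability result is used: the estimate is deduced from the concentration inequality itself, Bobkov's inequality and hypercontractivity. The last step of the argument also shortens the proof of the corresponding Euclidean estimate.
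}
\end{minipage}
\end{center}

\bigskip

\section{Introduction}

\noindent
Quantitative forms of the Gaussian isoperimetric and concentration inequalities have been obtained by symmetrization, by semigroups, by stochastic calculus and by variational methods (see \cite{BBJ,BJ,CM,CFMP,El,MN}). For the concentration inequality the sharp result is due to Barchiesi and Julin \cite{BJ}, and the purpose of this note is to prove it in a simpler way.

Let us fix the notation. We write $\gamma$ for the standard Gaussian measure on $\R^n$, $B_r$ for the open ball with center $0$ and radius $r$, and
\[
H_{\omega,s}:=\{x\in\R^n \colon \la x,\omega\ra<s\},\qquad
\phi(s):=\gamma(H_{\omega,s})=\frac1{\sqrt{2\pi}}\int_{-\infty}^se^{-\frac{t^2}2}dt
\]
for $\omega\in\Sf^{n-1}$ and $s\in\R$. All sets are assumed to be measurable. By the concentration inequality of Borell \cite{Bor} and Sudakov--Tsirel'son \cite{ST}, every set $E$ with $\gamma(E)=\phi(s)$ satisfies
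\begin{equation}\label{conc}
\gamma(E+B_r)\geq\phi(s+r)\qquad\text{for all } r>0.
\end{equation}
Half-spaces give equality, and one wants to bound the gap in \eqref{conc} from below in terms of the \emph{Fraenkel asymmetry}
\[
\alpha_\gamma(E):=\min_{\omega\in\Sf^{n-1}}\gamma(E\triangle H_{\omega,s}).
\]
Carlen and Maggi \cite{CM} found a bound involving $\alpha_\gamma^4(E)$. The optimal exponent is $2$, and it was reached in \cite[Theorem 1]{BJ}, which is the estimate \eqref{BJ} below.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. If $s\in\R$, $r>0$ and $E\subset\R^n$ has measure $\gamma(E)=\phi(s)$, then
\begin{equation}\label{quantile}
\gamma(E+B_r)\geq\phi\Bigl(s+r+c\,\min\{r,1\}\,\frac{e^{s^2}}{1+s^2}\,\alpha_\gamma^2(E)\Bigr),
\end{equation}
and consequently
\begin{equation}\label{BJ}
\gamma(E+B_r)-\phi(s+r)\geq c\,e^{s^2}e^{-\frac{(|s|+r+4)^2}{2}}\,r\,\alpha_\gamma^2(E).
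\end{equation}
\end{theorem}

The proof in \cite{BJ} has two layers. The deeper one is the quantitative isoperimetric inequality of Barchiesi, Brancolini and Julin \cite{BBJ}, which rests on the regularity theory for almost minimizers of the perimeter and on the second variation of a penalized functional. The other is the passage from perimeters to enlargements. It is split into several cases, because the gap in \eqref{conc} is not monotone in $r$. We replace both layers.

For the first, we smooth the set with the Ornstein--Uhlenbeck semigroup and apply Bobkov's inequality. This shows that the isoperimetric deficit controls the loss of $L^1$ norm of a certain vector field under the semigroup. Hypercontractivity then bounds the loss from below by the distance of the field from having a constant direction (Lemma \ref{mixing}). In this way we recover the inequality of \cite{BBJ}, written for the Minkowski content, with its optimal dependence on the mass (Lemma \ref{iso}). For the second layer, we measure the gap on the scale of $\phi^{-1}$. There it is monotone, and it is enough to estimate its derivative.

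Several ingredients come from earlier work. The gradient bound in \eqref{facts} is due to Bakry and Ledoux \cite{BL}. The semigroup was used for the equality cases by Carlen and Kerce \cite{CK}, and for stability by Mossel and Neeman \cite{MN}, who already had to deal with small values of the weight called $w_\rho$ below. Eldan \cite{El} introduced the barycenter as a measure of asymmetry and followed it along a stochastic flow, obtaining Lemma \ref{iso} up to a logarithmic factor and the dependence on the mass. Integrating an isoperimetric deficit along the enlargements is the strategy of \cite{CM,BJ}. The idea of applying the concentration inequality to the union of $E$ and an extremal set is taken from the Euclidean part of \cite{BJ} (Lemma 4 there). The new point, to our knowledge, is Lemma \ref{mixing}, which allows the semigroup method to give the sharp result.

\vspace{8pt}
The treatment of the second layer works in Euclidean space as well. Let $n\geq2$, let $K\subset\R^n$ be a bounded open convex neighborhood of the origin, and for $0<|E|<\infty$ set
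\[
\alpha(E):=\inf_{x\in\R^n}|E\triangle(x+RK)|,\qquad\text{where } |RK|=|E|.
\]

\begin{theorem}\label{eucl}
There is $c_n>0$, depending only on $n$, such that for $r>0$ and $|E|=|K|$
\begin{equation}\label{eucl est}
|E+rK|^{1/n}\geq|K|^{1/n}\Bigl(1+r+c_n\min\{r,1\}\,\frac{\alpha^2(E)}{|E|^2}\Bigr).
\end{equation}
\end{theorem}

After rescaling $K$, this is the quantitative Brunn--Minkowski inequality of \cite[Corollary 1]{BJ}. Its $n$-th power gives \cite[Theorem 2]{BJ}, since $(1+r)^{n-1}\min\{r,1\}\geq\max\{r^{n-1},r\}$. Unlike Theorem \ref{main}, it is not proved from scratch: as in \cite{BJ}, we rely on the quantitative Wulff inequality of Figalli, Maggi and Pratelli \cite{FMP}, and only the deduction is shortened. For the case of two arbitrary sets see \cite{FHT}.

\section{The Gaussian concentration}

\noindent
This section contains the proof of Theorem \ref{main}. Positive absolute constants are all denoted by $c$. Integrals over $\R^n$ and the quantities $\|g\|_p:=(\int|g|^p\,d\gamma)^{1/p}$ refer to the measure $\gamma$.

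We begin by listing the classical facts that we use besides \eqref{conc}. Set $I:=\phi'\circ\phi^{-1}$. Bobkov's inequality \cite{Bob}, the functional form of Gaussian isoperimetry, says that for smooth $f:\R^n\to(0,1)$
\begin{equation}\label{bobkov}
I\Bigl(\int f\,d\gamma\Bigr)\leq\int\sqrt{I(f)^2+|\nabla f|^2}\,d\gamma.
\end{equation}
The Ornstein--Uhlenbeck operators
\[
T_\rho g(x):=\int g\bigl(\rho x+\sqrt{1-\rho^2}\,z\bigr)\,d\gamma(z),\qquad 0<\rho\leq1,
\]
preserve integrals and satisfy $T_\theta T_\rho=T_{\theta\rho}$ and $\nabla T_\rho g=\rho\,T_\rho\nabla g$. Moreover,
\begin{align}
\|T_\rho g\|_2&\leq\rho\,\|g\|_2&&\text{if }\textstyle\int g\,d\gamma=0,\label{gap}\\
\|T_\rho g\|_q&\leq\|g\|_p&&\text{if }1<p\leq q\text{ and }\rho^2\leq\tfrac{p-1}{q-1},\label{nelson}\\
\|T_\rho g\|_q&\geq\|g\|_p&&\text{if }g>0,\ q\leq p<1\text{ and }\rho^2\leq\tfrac{1-p}{1-q}.\label{borell}
\end{align}
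These are the spectral gap, Nelson's hypercontractivity \cite{Ne} and Borell's reverse hypercontractivity \cite{Bor2}. The first two hold for vector fields too: \eqref{gap} by summing over the components, and \eqref{nelson} because $|T_\rho g|\leq T_\rho|g|$.

For a set $E$ with $\gamma(E)=\phi(s)$ we define the barycenter, the \emph{strong asymmetry} and the Minkowski content by
\[
b(E):=\int_Ex\,d\gamma,\qquad \beta(E):=\phi'(s)-|b(E)|,\qquad
\gamma^+(E):=\liminf_{r\to0^+}\frac{\gamma(E+B_r)-\gamma(E)}r.
\]
Choose $\omega\in\Sf^{n-1}$ with $b(E)=-|b(E)|\,\omega$. Since $b(H_{\omega,s})=-\phi'(s)\,\omega$, we have (as in \cite{BBJ})
\begin{equation}\label{beta}
\beta(E)=\int(\chi_E-\chi_{H_{\omega,s}})(\la x,\omega\ra-s)\,d\gamma
=\int_{E\triangle H_{\omega,s}}|\la x,\omega\ra-s|\,d\gamma.
\end{equation}
In particular $|b(E)|\leq I(\gamma(E))$.

Our first lemma is the heart of the proof. As $\theta\to0$, the norm $\|T_\theta V\|_1$ of a vector field tends to $|\int V\,d\gamma|$. The lemma finds a value of $\theta$ for which a fixed fraction of the way has been covered, with no additive error.

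\begin{lemma}\label{mixing}
Let $w:\R^n\to(0,1]$ and $V:\R^n\to\R^n$ be measurable, with $|V|\leq w$. Set
\[
M:=\int w\,d\gamma,\qquad b:=\int V\,d\gamma,\qquad
\eps:=\frac1{2+\log(1/M)},\qquad\theta:=\frac{\sqrt\eps}{20}.
\]
Then $\|T_\theta V\|_1\leq\frac34M+\frac14|b|$.
\end{lemma}

\begin{proof}
The field $U:=V-wb/M$ has zero mean. Hence for $0<\rho\leq1$
\begin{equation}\label{pyth}
\int\frac{|T_\rho V|^2}{T_\rho w}\,d\gamma=\frac{|b|^2}M+Q(\rho),
\qquad\text{where } Q(\rho):=\int\frac{|T_\rho U|^2}{T_\rho w}\,d\gamma.
\end{equation}
Taking $\rho=1$ and using $|V|\leq w$ we get $Q(1)\leq M-|b|^2/M$.

We claim that $Q(\theta)\leq Q(1)/2$. Factor $T_\theta=T_{1/\sqrt3}\,T_{\sqrt3/20}\,T_{\sqrt\eps}$. Applying \eqref{nelson}, \eqref{gap} and \eqref{nelson} to the three factors, and then H\"older's inequality to $|U|^2=(|U|^2/w)\,w$, we find
\[
\|T_\theta U\|_4^2\leq\frac3{400}\|U\|_{1+\eps}^2
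\leq\frac3{400}\,Q(1)\,\|w\|_{\frac{1+\eps}{1-\eps}}
\leq\frac3{400}\,Q(1)\,M^{1-2\eps},
\]
where the last step uses $w\leq1$. By \eqref{borell} with $q=-2$ and $p=1-\eps$, and since $w\leq1$ and $\eps\leq1/2$,
\[
\|1/T_\theta w\|_2\leq\|w\|_{1-\eps}^{-1}\leq M^{-\frac1{1-\eps}}\leq M^{-1-2\eps}.
\]
As $M^{-\eps}\leq e$, the claim follows from the Cauchy--Schwarz inequality:
\[
Q(\theta)\leq\|T_\theta U\|_4^2\,\|1/T_\theta w\|_2\leq\frac{3e^4}{400}\,Q(1)\leq\frac12\,Q(1).
\]
Now integrate $2|T_\theta V|\leq T_\theta w+|T_\theta V|^2/T_\theta w$. By \eqref{pyth} and $|b|\leq M$,
\[
2\|T_\theta V\|_1\leq M+\frac{|b|^2}M+\frac12\Bigl(M-\frac{|b|^2}M\Bigr)\leq\frac32M+\frac12|b|.\qedhere
\]
\end{proof}

\vspace{6pt}
Applying Lemma \ref{mixing} to the gradient of a smoothed characteristic function, we obtain the isoperimetric estimate.

\begin{lemma}\label{iso}
If $\gamma(E)=\phi(s)$, then
\[
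\gamma^+(E)-\phi'(s)\geq\frac c{1+s^2}\,\beta(E).
\]
\end{lemma}

\begin{proof}
We may suppose that $P:=\gamma^+(E)$ is finite. For $0<\rho<1$ put $\sigma:=\sqrt{1-\rho^2}$ and
\[
f_\rho:=T_\rho\chi_E,\qquad V_\rho:=\frac{\nabla f_\rho}\rho,\qquad w_\rho:=\frac{I(f_\rho)}\sigma.
\]
The function $f_\rho$ is smooth with values in $(0,1)$, and $V_{\theta\rho}=T_\theta V_\rho$. Let us check that
\begin{equation}\label{facts}
|V_\rho|\leq w_\rho,\qquad\int V_\rho\,d\gamma=b(E),\qquad\|w_\rho\|_1\leq P.
\end{equation}
Let $E^x:=\{z\colon\rho x+\sigma z\in E\}$, so that $f_\rho(x)=\gamma(E^x)$. Differentiating the Gaussian kernel gives $V_\rho(x)=b(E^x)/\sigma$, and the first relation is $|b(E^x)|\leq I(\gamma(E^x))$. The second holds because $\int\nabla f_\rho\,d\gamma=\int xf_\rho\,d\gamma=\rho\,b(E)$. For the third, apply \eqref{conc} to $E^x+B_{r/\sigma}=(E+B_r)^x$ and integrate in $x$ to get
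\[
\gamma(E+B_r)-\gamma(E)\geq\int\Bigl[\phi\Bigl(\phi^{-1}(f_\rho)+\frac r\sigma\Bigr)-f_\rho\Bigr]d\gamma;
\]
then divide by $r$ and use Fatou's lemma.

Next we apply Bobkov's inequality \eqref{bobkov} to $f_\rho$. Since $\sqrt{w^2-\rho^2(w^2-v^2)}\leq w-\frac{\rho^2}2(w-v)$ for $0\leq v\leq w$, it yields
\begin{equation}\label{average}
\phi'(s)\leq\int\sqrt{\sigma^2w_\rho^2+\rho^2|V_\rho|^2}\,d\gamma
\leq\Bigl(1-\frac{\rho^2}2\Bigr)\|w_\rho\|_1+\frac{\rho^2}2\|V_\rho\|_1.
\end{equation}
Together with \eqref{facts}, this shows that $\phi'(s)\leq\|w_\rho\|_1\leq P$.

Since $I\leq1/\sqrt{2\pi}$, we have $w_{1/2}\leq1$, and Lemma \ref{mixing} applies to $w_{1/2}$ and $V_{1/2}$. Here $\phi'(s)\leq M\leq P$, so the number $\theta$ of that lemma satisfies $\theta^2\geq c/(1+s^2)$, and
\[
\|V_{\theta/2}\|_1=\|T_\theta V_{1/2}\|_1\leq\tfrac34P+\tfrac14|b(E)|.
\]
Inserting this in \eqref{average} with $\rho=\theta/2$, we conclude that
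\[
P-\phi'(s)\geq\frac{\theta^2}{32}\bigl(P-|b(E)|\bigr)\geq\frac{\theta^2}{32}\,\beta(E).\qedhere
\]
\end{proof}

\vspace{4pt}
\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Put $d:=\alpha_\gamma(E)/(6\phi'(s))$. We have $\alpha_\gamma(E)\leq2\phi(-|s|)$, and the usual tail bounds give $(1+|s|)\,\phi(-|s|)\leq3\phi'(s)$. Thus $d\leq1/(1+|s|)$. It follows that $\phi'\leq e\,\phi'(s)$ on $[s,s+d]$, and therefore
\begin{equation}\label{union}
\gamma(E\cup H_{\omega,s})\geq\phi(s)+\tfrac12\alpha_\gamma(E)\geq\phi(s+d)
\qquad\text{for every }\omega\in\Sf^{n-1}.
\end{equation}
For $t>0$ set
\[
E_t:=E+B_t,\qquad s_t:=\phi^{-1}(\gamma(E_t)),\qquad\eta(t):=s_t-s-t.
\]
By \eqref{conc} the function $\eta$ is nonnegative and nondecreasing (possibly infinite). Estimate \eqref{quantile} amounts to
\begin{equation}\label{goal}
\eta(r)\geq c\,\min\{r,1\}\,\frac{d^2}{1+s^2}.
\end{equation}
In proving it we may assume that $r\leq1$, by monotonicity, and that $\eta(r)<d/2$, since $d\leq1$.

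Let $0<t<r$. For every $\omega$ the set $E_t\cup H_{\omega,s_t}$ contains $(E\cup H_{\omega,s})+B_t$. Hence \eqref{conc} and \eqref{union} give
\[
\gamma(E_t\cup H_{\omega,s_t})\geq\phi(s+d+t)\geq\phi(s_t+d/2).
\]
So $E_t\setminus H_{\omega,s_t}$ has at least the measure of the strip $\{s_t\leq\la x,\omega\ra<s_t+d/2\}$. Among subsets of $\R^n\setminus H_{\omega,s_t}$ with at least this measure, the strip minimizes the integral of $\la x,\omega\ra-s_t$. Thus, by \eqref{beta},
\[
\beta(E_t)\geq\int_0^{d/2}u\,\phi'(s_t+u)\,du\geq c\,d^2\,\phi'(s_t),
\]
where we used $|s_t|\leq|s|+2$ and $d\leq1/(1+|s|)$. If $\eta$ is differentiable at $t$, then $\gamma^+(E_t)=\phi'(s_t)(1+\eta'(t))$, and Lemma \ref{iso} applied to $E_t$ becomes
\[
\eta'(t)\geq\frac c{1+s_t^2}\,\frac{\beta(E_t)}{\phi'(s_t)}\geq\frac{c\,d^2}{1+s^2}.
\]
Since $\eta$ is nonnegative and nondecreasing, $\eta(r)\geq\int_0^r\eta'(t)\,dt$, and \eqref{goal} follows.

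Finally, let $r>0$ be arbitrary and call $\kappa$ the right-hand side of \eqref{goal}, with $c\leq1$. Then $\kappa\leq1$, so that
\[
\gamma(E+B_r)-\phi(s+r)\geq\kappa\,\phi'(|s|+r+1)\geq\kappa\,e^{3|s|+3r}\,\phi'(|s|+r+4).
\]
This implies \eqref{BJ}, because $e^{3|s|}\geq1+s^2$ and $e^{3r}\min\{r,1\}\geq r$.
\end{proof}

\begin{remark}
It is asked in \cite{BJ} whether the strong asymmetry can be used in \eqref{BJ}. The linear bound suggested by Lemma \ref{iso} is false, for a reason similar to the one found in \cite{El} for noise stability. Fix $s$ and $r$, and for large $L$ take $E=H_{\omega,s'}\setminus H_{\omega,-L}$ with $\phi(s')=\phi(s)+\phi(-L)$. The gap in \eqref{conc} is at most $\phi(s'+r)-\phi(s+r)=O(\phi(-L))$, whereas $\beta(E)=\phi'(s)-\phi'(s')+\phi'(L)\sim L\,\phi(-L)$ as $L\to\infty$.
\end{remark}

\section{The Euclidean concentration}

\noindent
We now repeat the last argument to obtain Theorem \ref{eucl}. Rescale so that $|K|=1$. The Brunn--Minkowski inequality
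\begin{equation}\label{BM}
|A+tK|^{1/n}\geq|A|^{1/n}+t
\end{equation}
takes the place of \eqref{conc}. Instead of Lemma \ref{iso} we use \cite[Theorem 1.1]{FMP}: there is $\kappa_n>0$ such that, whenever $|A|=R^n\in(0,\infty)$,
\begin{equation}\label{wulff}
\liminf_{h\to0^+}\frac{|A+hK|-|A|}h\geq P_K(A)\geq nR^{n-1}\Bigl(1+\kappa_n\frac{\alpha^2(A)}{|A|^2}\Bigr).
\end{equation}
Here $P_K$ is the anisotropic perimeter associated with $K$. The first inequality is the standard comparison of perimeter and Minkowski content, which follows from the lower semicontinuity of $P_K$.

\begin{proof}[\textbf{Proof of Theorem \ref{eucl}}]
Put $d:=\alpha(E)/(4n)$. Since $\alpha(E)\leq2$, for every $x\in\R^n$
\[
|E\cup(x+K)|\geq1+\tfrac12\alpha(E)\geq e^{nd}\geq(1+d)^n.
\]
Let $E_t:=E+tK$, $R_t:=|E_t|^{1/n}$ and $\eta(t):=R_t-1-t$. By \eqref{BM}, $\eta$ is nonnegative and nondecreasing. We have to show that $\eta(r)\geq c_n\min\{r,1\}\,\alpha^2(E)$. As before we may assume that $r\leq1$ and $\eta(r)<d/2$, the latter because $d/2\geq\alpha^2(E)/(16n)$.

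For $0<t<r$ the set $E_t\cup(x+R_tK)$ contains $(E\cup(x+K))+tK$, so \eqref{BM} gives
\[
|E_t\cup(x+R_tK)|\geq(1+d+t)^n\geq(R_t+d/2)^n\geq R_t^n+\tfrac12\,nd\,R_t^{n-1}.
\]
Since $x$ is arbitrary and $R_t\leq3$, we obtain $\alpha(E_t)/|E_t|\geq nd/R_t\geq\alpha(E)/12$. At the points where $\eta$ is differentiable, the left-hand side of \eqref{wulff} for $A=E_t$ equals $nR_t^{n-1}(1+\eta'(t))$. Hence $\eta'\geq\kappa_n\alpha^2(E)/144$ almost everywhere in $(0,r)$, and an integration ends the proof.
\end{proof}

\begin{remark}
The proof gives \eqref{eucl est} with $c_n=\min\{\kappa_n/144,\,1/(16n)\}$. The constant $\kappa_n$ of \cite{FMP} decays polynomially in $n$, and so does $c_n$. The decay obtained in \cite[Remark 2]{BJ} is $9^{-n}$.
\end{remark}

\end{document}
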